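\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\im}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Sharp conditions for independence tests]{Sharp conditions for high-dimensional independence tests based on empirical copulas}
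\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dependence of order up to $m$ among $d$ variables can be detected by summing Cram\'er--von Mises statistics of the Moebius transform of the empirical copula process. B\"ucher and Pakzad stated a joint normal limit for these sums under $(4m-3)$-wise independence and $d=o(n^{1/(m-1)})$, where $n$ is the sample size. We determine exactly when this limit holds. It is valid for all $K$-wise independent laws if and only if $d^{m-2}=o(n)$ and either $K\ge 2m+2$, or $K\ge 2m$ and $d^m=o(n^2)$. An explicit variance correction yields a test that does not need the condition $d^{m-2}=o(n)$, and so does passing to centred off-diagonal sums. For the latter we also let the order grow. Under mutual independence and for $m=o(d)$, the standard normal limit persists up to $m\sim\log n$. For $m\sim c\log n$ with $c>1$, the limit is normal with variance $\frac2\pi\arcsin(c^{-1/2})$.
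\end{abstract}

\keywords{Degenerate U-statistic; empirical copula process; higher order dependence; $K$-wise independence; Moebius transform}

\maketitle

\section{Introduction}

Let $\bm X_1,\dots,\bm X_n$, $\bm X_i=(X_{i1},\dots,X_{id})$, be independent copies of a random vector $\bm X$ with continuous marginal distribution functions $F_1,\dots,F_d$. The dimension $d=d_n$ tends to infinity with $n$, and the law of $\bm X$ may depend on $n$. We consider the hypothesis
\[
H:\ \text{the coordinates of $\bm X$ are mutually independent},
\]
together with its weaker versions
\[
H_K:\ \text{any $K$ coordinates of $\bm X$ are mutually independent}.
\]
For $K\ge d$, we read $H_K$ as $H$.

Most high-dimensional tests for $H$ aggregate measures of pairwise dependence, by a sum \citep{LeuDrt18,Yao18}, by a maximum \citep{Han17,Drt20}, or by intermediate norms \citep{Zha26}. To reach dependence of higher order, \cite{BucPak24} started from the Moebius decomposition of the empirical copula process \citep{Deh81,GenRem04}. They summed the resulting Cram\'er--von Mises statistics over all sets of $k$ coordinates, which gives a statistic $T_n(k)$. Their Theorem~3.1 states that $T_n(2),\dots,T_n(m)$, suitably standardized, are asymptotically independent and standard normal under
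\begin{equation}\label{eq:BP}
H_{4m-3}\qquad\text{and}\qquad d=o\big(n^{1/(m-1)}\big),
\end{equation}
and that $T_n(2)$ is asymptotically standard normal under $H_5$ for any $d\to\infty$. (We refer to statements and tables of that paper as they appear in its arXiv version.) The later paper \cite{BucPak24b} treats maxima of such statistics for $\log d$ up to a power of $n$. We know of no improvement of \eqref{eq:BP} for the sums.

Ideally, the limit would hold under $H_m$ alone and for every $d$. The first purpose of this paper is to show that this is false and to find the exact boundary. The limit holds throughout $H_K$ if and only if $d^{m-2}=o(n)$ and
\begin{equation}\label{eq:K}
K\ge 2m+2,\qquad\text{or}\qquad K\ge 2m\ \text{ and }\ d^m=o(n^2).
\end{equation}
For $m\ge4$, for instance, \eqref{eq:BP} is replaced by $H_{2m}$ and $d=o(n^{1/(m-2)})$, and neither condition can be weakened. For $m=2$ the result corrects the earlier statement: $H_5$ suffices only if $d=o(n)$, and $H_6$ is the order needed for arbitrary $d$.

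The second purpose is to cover the whole range of $d$, and orders $m$ that grow. We identify the term that spoils the limit when $d^{m-2}$ is not small compared with $n$. It can be accounted for in the variance, or it can be removed by passing to centred off-diagonal sums. Under $H_{2m+2}$, both options give tests with no condition on the growth of $d$. The off-diagonal sums appear as auxiliary quantities in \cite{BucPak24}, whose Proposition~4.3 gives their asymptotic normality for fixed $m$ under $H$. We show that their order may be as large as $\log n$, and that this threshold is exact.

The proofs do not use martingales indexed by the coordinates. We remove the ranks in $L^2$ and study a degenerate U-statistic in the observations, a viewpoint that goes back to \cite{Hal84} and was used for pairwise distance covariances by \cite{Yao18}. We show that this U-statistic behaves like a sum of independent copies of its kernel, so that a Lindeberg condition is both necessary and sufficient. Infinitely divisible limits for triangular schemes of U-statistics were obtained earlier by \cite{JamJan86}. Our counterexamples use the $K$-wise independent signs of \cite{Alo86}; see \cite{Tak19} for a use of linear codes against the classical central limit theorem. For binary data, a related U-statistic and the role of the $2k$-variate margins in its variance were studied by \cite{ODoZha18}. We do not address whether data-dependent critical values can calibrate the sums under $H_m$ alone.

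Section~\ref{sec:bb} introduces the building blocks, and Section~\ref{sec:asy} contains the main results. Section~\ref{sec:main} derives them from a sequence of intermediate statements. Section~\ref{sec:fs} compares the theory with published simulations, and Section~\ref{sec:proofs} supplies the remaining proofs. Limits are for $n\to\infty$, weak convergence is written `$\weak$', and $\log$ is the natural logarithm. We write $x_n\lesssim y_n$ for $x_n=O(y_n)$, and $x_n\asymp y_n$ if also $y_n=O(x_n)$.

\section{Building blocks for the test statistics}\label{sec:bb}

Put $U_{ip}=F_p(X_{ip})$ and $\bm U_i=(U_{i1},\dots,U_{id})$. We call $(U_{1p},\dots,U_{np})$ the $p$th \emph{column}, and let $R_{ip}$ be the rank of $U_{ip}$ within it. Under $H_K$, any $K$ columns are independent. Define
\begin{align}
I^{(p)}_{i,j}&=\frac1{n+1}\sum_{\ell=1}^n\Big(1_{\{R_{ip}\le\ell\}}-\frac\ell n\Big)\Big(1_{\{R_{jp}\le\ell\}}-\frac\ell n\Big)\nonumber\\
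&=\frac{2n+1}{6n}+\frac{R_{ip}(R_{ip}-1)+R_{jp}(R_{jp}-1)}{2n(n+1)}-\frac{\max(R_{ip},R_{jp})}{n+1}.\label{eq:I}
\end{align}
The Cram\'er--von Mises statistic of \cite{GenRem04} for a set $A\subset\{1,\dots,d\}$ is
\[
S^{\rm M}_{n,A}=\frac1n\sum_{i,j=1}^n\prod_{p\in A}I^{(p)}_{i,j}.
\]
The first line of \eqref{eq:I} yields the deterministic identities
\begin{equation}\label{eq:sums}
\sum_{j=1}^nI^{(p)}_{i,j}=0,\qquad\sum_{i=1}^nI^{(p)}_{i,i}=\frac{n-1}6.
\end{equation}
By exchangeability, $\E I^{(p)}_{i,i}=a_n:=(n-1)/(6n)$, and $\E I^{(p)}_{i,j}=b_n:=-1/(6n)$ for $i\ne j$. As in \cite{BucPak24}, let $\tilde I^{(p)}_{i,j}=I^{(p)}_{i,j}-\E I^{(p)}_{i,j}$ and
\begin{equation}\label{eq:MN}
\tilde M_{n,A}=\frac2n\sum_{i<j}\prod_{p\in A}\tilde I^{(p)}_{i,j},\qquad
\tilde N_{n,A}=\frac1n\sum_{i=1}^n\prod_{p\in A}\tilde I^{(p)}_{i,i}.
\end{equation}
By \eqref{eq:sums}, both vanish identically when $|A|=1$. For $|A|$ fixed, $S^{\rm M}_{n,A}-\tilde M_{n,A}$ is bounded, so $S^{\rm M}_{n,A}/n$ and $\tilde M_{n,A}/n$ estimate the same measure of dependence.

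The population counterpart of \eqref{eq:I} is the kernel
\begin{align}
\kappa(u,v)&=\int_0^1(1_{\{u\le z\}}-z)(1_{\{v\le z\}}-z)\diff z\nonumber\\
&=\frac13+\frac{u^2+v^2}2-\max(u,v)=\sum_{j\ge1}\frac{2\cos(\pi ju)\cos(\pi jv)}{\pi^2j^2}.\label{eq:kappa}
\end{align}
It is Lipschitz, and $|\kappa|\le1/3$, $\int\kappa(u,v)\diff v=0$ and $\iint\kappa^2=1/90$. Let
\[
J^{(p)}_{i,j}=\kappa(U_{ip},U_{jp})-\tfrac16 1_{\{i=j\}}.
\]
These variables are centred, and $J^{(p)}_{i,i}=U_{ip}^2-U_{ip}+1/6$ has variance $1/180$. Define $M^*_{n,A}$ and $N^*_{n,A}$ as in \eqref{eq:MN}, with $J$ in place of $\tilde I$.

\begin{lemma}\label{lem:mom}
\begin{enumerate}[\upshape(a)]
\item If $A\ne B$ and the columns in $A\cup B$ are independent, then each of $\tilde M_{n,A},\tilde N_{n,A},M^*_{n,A},N^*_{n,A}$ is orthogonal in $L^2$ to each of the four variables belonging to $B$.
\item If the columns in $A$ are independent and $|A|=k$, then, uniformly in $2\le k\le n$,
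\[
\E\tilde M_{n,A}^2=\frac2{90^k}\{1+O(k/n)\},\qquad \E(\tilde M_{n,A}-M^*_{n,A})^2=O\Big(\frac{k}{90^kn}\Big).
\]
Moreover, for fixed $k\ge2$,
\[
\E\tilde N_{n,A}^2=\frac{1+O(1/n)}{180^kn},\qquad\E(\tilde N_{n,A}-N^*_{n,A})^2=O(n^{-2}).
\]
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:pmom}.

\section{$L_2$-type test statistics and asymptotic results}\label{sec:asy}

Let $T_n(k)$, $\tilde M_n(k)$ and $\tilde N_n(k)$ be the sums of $S^{\rm M}_{n,A}$, $\tilde M_{n,A}$ and $\tilde N_{n,A}$ over all $A$ with $|A|=k$. With
\[
\nu_n(k)=\binom dk\{a_n^k+(n-1)b_n^k\},\qquad\delta_n^2(k)=\frac2{90^k}\binom dk,
\]
the standardized statistics are
\[
Z_n(k)=\frac{T_n(k)-\nu_n(k)}{\delta_n(k)},\qquad\tilde Z_n(k)=\frac{\tilde M_n(k)}{\delta_n(k)}.
\]
Our main result gives necessary and sufficient conditions for their joint normal limit.

\begin{theorem}\label{theo:main}
Fix integers $m,K\ge2$ and a sequence $d=d_n\to\infty$.
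\begin{enumerate}[\upshape(a)]
\item The convergence
\[
(Z_n(2),\dots,Z_n(m))\weak\Nc(0,1)^{\otimes(m-1)}
\]
holds for every sequence of laws satisfying $H_K$ if and only if \eqref{eq:K} is met and $d^{m-2}=o(n)$.
\item The convergence
\[
(\tilde Z_n(2),\dots,\tilde Z_n(m))\weak\Nc(0,1)^{\otimes(m-1)}
\]
holds for every sequence of laws satisfying $H_K$ if and only if \eqref{eq:K} is met.
\end{enumerate}
\end{theorem}

Table~\ref{tab:range} spells out part (a). The finite-sample scaling $\bar\delta_n(k)$ of \cite{BucPak24} is asymptotically equivalent to $\delta_n(k)$ for fixed $k$, by their Lemma~2.1, so it leads to the same conditions.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & $K\le2m-1$ & $K\in\{2m,2m+1\}$ & $K\ge2m+2$\\
\midrule
$m=2$ & none & $d=o(n)$ & all $d$\\
$m=3$ & none & $d=o(n^{2/3})$ & $d=o(n)$\\
$m\ge4$ & none & $d=o(n^{1/(m-2)})$ & $d=o(n^{1/(m-2)})$\\
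\bottomrule
\end{tabular}
\medskip
\caption{The sequences $d\to\infty$ for which the limit in Theorem~\ref{theo:main}(a) holds throughout $H_K$.}\label{tab:range}
\end{table}

Beyond the range $d^{m-2}=o(n)$, the statistics $Z_n(k)$ remain asymptotically normal, but they are overdispersed and correlated. Both effects are described by
\begin{equation}\label{eq:rho}
\rho_n(k)=\frac1{8n}\binom k2\binom{d-2}{k-2}\Big(\frac52\Big)^{k-2}\asymp\frac{d^{k-2}}n.
\end{equation}

\begin{theorem}\label{theo:all}
Fix $m\ge2$, let $d\to\infty$, and suppose that $H_K$ holds with $K$ as in \eqref{eq:K}. For any deterministic non-zero weights $(w_2,\dots,w_m)\in[0,\infty)^{m-1}$, which may depend on $n$,
\[
\frac{\sum_{k=2}^mw_kZ_n(k)}{\big[\sum_{k=2}^mw_k^2+\{\sum_{k=2}^mw_k\sqrt{\rho_n(k)}\}^2\big]^{1/2}}\weak\Nc(0,1).
\]
In particular, $Z_n(k)/\sqrt{1+\rho_n(k)}\weak\Nc(0,1)$ for $k=2,\dots,m$.
\end{theorem}

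\begin{corollary}\label{cor:test}
Fix $m\ge2$. Under $H_{2m+2}$ and for any $d\to\infty$, both
\[
\frac{\sum_{k=2}^mZ_n(k)}{\big[m-1+\{\sum_{k=2}^m\sqrt{\rho_n(k)}\}^2\big]^{1/2}}
\qquad\text{and}\qquad
\frac1{\sqrt{m-1}}\sum_{k=2}^m\tilde Z_n(k)
\]
converge weakly to $\Nc(0,1)$. Rejecting when one of them, chosen in advance, exceeds the $(1-\alpha)$-quantile of $\Nc(0,1)$ gives a test of asymptotic level $\alpha$.
\end{corollary}

The second statistic is the natural choice for large $d$. Indeed, if $\rho_n(k)\to\infty$, then Proposition~\ref{prop:dec} below shows that the null fluctuations of $Z_n(k)$ are dominated by a term that involves pairs of coordinates only. The off-diagonal sums also allow the order to grow.

\begin{theorem}\label{theo:grow}
Let $d\to\infty$ and $2\le m=m_n\le d$, and let $\bm w=(w_2,\dots,w_m)$ be deterministic unit vectors in $\R^{m-1}$, which may depend on $n$.
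\begin{enumerate}[\upshape(a)]
\item Under $H_{2m+2}$, if $m=o(\log n)$, then $\sum_{k=2}^mw_k\tilde Z_n(k)\weak\Nc(0,1)$.
\item Under $H$, the same holds if $m=o(d)$ and $\limsup m/\log n<1$.
\item Under $H$, if $m=o(d)$ and $m/\log n\to c\in[1,\infty)$, then
\[
\tilde Z_n(m)\weak\Nc\Big(0,\frac2\pi\arcsin\frac1{\sqrt c}\Big).
\]
\end{enumerate}
\end{theorem}

The limit in (c) is standard normal only for $c=1$, although the variance of $\tilde Z_n(m)$ tends to $1$ for every $c$. We do not know whether the range in (a) can be extended under $H_{2m+2}$.

\begin{remark}[The order of independence]\label{rem:order}
For $m=2$, Theorem~\ref{theo:main} shows that the first assertion of Theorem~3.1 in \cite{BucPak24} fails unless $d=o(n)$. The proof given there verifies a martingale property by conditioning on the first $r-1$ columns. Mutual independence makes the $r$th column independent of these, but $H_K$ does not. Their results under $H$ are not affected, and their joint limit under \eqref{eq:BP} follows from Theorem~\ref{theo:main}.

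Under $H_{2m-1}$, and hence under $H_m$, the failure is severe. Even for $d=o(n^{1/(m-1)})$, Proposition~\ref{prop:counter}(b) provides laws under which the tests of Corollary~\ref{cor:test}, as well as the test based on the uncorrected sum $(m-1)^{-1/2}\sum_kZ_n(k)$, reject with probability tending to $1/2$.
\end{remark}

\begin{remark}[Computational cost]
Let $e_k$ denote the $k$th elementary symmetric polynomial. Then
\[
T_n(k)=\frac1n\sum_{i,j}e_k\big(I^{(1)}_{i,j},\dots,I^{(d)}_{i,j}\big),
\]
and similarly for $\tilde M_n(k)$. The recursion $e_k(x_1,\dots,x_p)=e_k(x_1,\dots,x_{p-1})+x_pe_{k-1}(x_1,\dots,x_{p-1})$ gives all orders up to $m$ in $O(mn^2d)$ operations, whereas direct summation takes of the order of $mn^2d^m$. Growing orders are therefore feasible. Related formulas for distance multivariance are given by \cite{Bot20}.
\end{remark}

\section{Proofs of Theorems~\ref{theo:main}, \ref{theo:all} and \ref{theo:grow}}\label{sec:main}

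The argument has five steps. Statements that are not proved on the spot are proved in Section~\ref{sec:proofs}.

\medskip\noindent
\textbf{Step 1: Isolating the diagonal term.} Let
\[
\tau_n^2=\frac1{180^2n}\binom d2,\qquad\Lambda_n=\frac{\tilde N_n(2)}{\tau_n}.
\]
Under $H_4$, Lemma~\ref{lem:mom} gives $\E\Lambda_n^2\to1$.

\begin{proposition}\label{prop:dec}
Fix $k\ge2$. Under $H_{2k}$,
\[
Z_n(k)=\tilde Z_n(k)+\sqrt{\rho_n(k)}\,(\Lambda_n+\Delta_{n,k}),\qquad\text{where }\E\Delta_{n,k}^2=O(d^{-1}+n^{-1}).
\]
\end{proposition}

\medskip\noindent
\textbf{Step 2: Removing the ranks.} Let $P=P_n$ be the law of $\bm U_1$. For $\bm u,\bm v\in[0,1]^d$ and a unit vector $\bm w\in\R^{m-1}$, put
\[
\kappa_A(\bm u,\bm v)=\prod_{p\in A}\sqrt{90}\,\kappa(u_p,v_p),\qquad
h_k=\binom dk^{-1/2}\sum_{|A|=k}\kappa_A,\qquad h_{\bm w}=\sum_{k=2}^mw_kh_k,
\]
\[
f_0(\bm u)=180\binom d2^{-1/2}\sum_{p<q}\{\kappa(u_p,u_p)-\tfrac16\}\{\kappa(u_q,u_q)-\tfrac16\}.
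\]
For a kernel $h$ and a function $f$, write
\[
V_n(h)=\frac{\sqrt2}n\sum_{i<j}h(\bm U_i,\bm U_j),\qquad L_n(f)=\frac1{\sqrt n}\sum_{i=1}^nf(\bm U_i).
\]
Then $V_n(h_k)=\delta_n(k)^{-1}\sum_{|A|=k}M^*_{n,A}$ and $L_n(f_0)=\tau_n^{-1}\sum_{|A|=2}N^*_{n,A}$. Under $H_{2m}$, Lemma~\ref{lem:mom} therefore gives, uniformly in $d$, in $\bm w$ and in $m\le\min(n,d)$,
\begin{equation}\label{eq:rank}
\E\Big\{\sum_{k=2}^mw_k\tilde Z_n(k)-V_n(h_{\bm w})\Big\}^2=O(m/n),\qquad\E\{\Lambda_n-L_n(f_0)\}^2=O(1/n).
\end{equation}

\medskip\noindent
\textbf{Step 3: A limit theorem for degenerate U-statistics.} Let $\|\cdot\|$ denote the norm of $L^2(P)$ or $L^2(P\otimes P)$, and let $\|h\|_{\op}$ be the norm of the integral operator with kernel $h$ on $L^2(P)$. We call a sequence of real symmetric kernels $h=h^{(n)}$ \emph{admissible} if $\int h(\bm u,\bm v)P(\mathrm d\bm v)=0$ for all $\bm u$ and
\[
\|h\|=1,\qquad\|h\|_{\op}\to0,\qquad\|g\|^2=o(n),\qquad\text{where } g(\bm u)=\int h(\bm u,\bm v)^2P(\mathrm d\bm v).
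\]
For $\|h\|=1$, let $Q_h$ be the probability measure with density $h^2$ with respect to $P\otimes P$. Finally, let $\chi_t(x)=(e^{\im tx}-1-\im tx)/x^2$ and $\chi_t(0)=-t^2/2$. This function is continuous and tends to zero at $\pm\infty$.

\begin{proposition}\label{prop:U}
Let $h$ be admissible, and let $f=f^{(n)}$ satisfy $\int f\diff P=0$ and $\|f\|\le1$. For all $s,t\in\R$,
\begin{equation}\label{eq:cf}
\E e^{\im sL_n(f)+\im tV_n(h)}=\E e^{\im sL_n(f)}\cdot\exp\Big\{\int\chi_t(\sqrt2h/n)\diff Q_h\Big\}+o(1).
\end{equation}
Moreover, $V_n(h)\weak\Nc(0,1)$ if and only if
\begin{equation}\label{eq:lind}
Q_h(|h|>\eps n)\to0\qquad\text{for every }\eps>0.
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:adm}
Let $d\to\infty$ and $m\le d$. Under $H_{2m}$, the kernels $h_{\bm w}$ are admissible if $2^m=o(n)$. Under $H$, the kernels $h_m$ are admissible if $m^2/d=o(\log n)$.
\end{lemma}

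\medskip\noindent
\textbf{Step 4: The size of the kernels.} The next result decides when \eqref{eq:lind} holds.

\begin{proposition}\label{prop:tail}
\begin{enumerate}[\upshape(a)]
\item Under $H_{2m+2}$,
\[
Q_{h_{\bm w}}(|h_{\bm w}|>x)\le\frac{240m^2}{(\log x)^2}\qquad\text{for all }x\ge e^{12m}.
\]
Under $H_6$, the same bound with $m=2$ holds for $\int f_0^21_{\{|f_0|>x\}}\diff P$.
\item Under $H$, let $m\to\infty$ and $m=o(d)$. Then $Q_{h_{\bm w}}(\log|h_{\bm w}|>(1+\eps)m)\to0$ for every $\eps>0$. The law of $m^{-1}\log|h_m|$ under $Q_{h_m}$ converges weakly to that of $\cos^2\Theta$, where $\Theta$ is uniform on $[0,\pi]$.
\end{enumerate}
\end{proposition}

\medskip\noindent
\textbf{Step 5: Counterexamples.} Two constructions show that \eqref{eq:K} is necessary.

\begin{proposition}\label{prop:counter}
Fix $m\ge2$ and let $d\to\infty$.
\begin{enumerate}[\upshape(a)]
\item If $\limsup d^m/n^2>0$, there are laws satisfying $H_{2m+1}$ under which $\tilde Z_n(m)$ does not converge weakly to $\Nc(0,1)$.
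\item If $d^{m-1}=o(n^2)$, there are laws satisfying $H_{2m-1}$ and constants $s_n\asymp\sqrt d$ such that $\tilde Z_n(m)/s_n\weak\Nc(0,1)$ and $\tilde Z_n(k)=O_\Prob(1)$ for $k<m$. If in addition $d^{m-2}=O(n)$, the same is true with $Z_n$ in place of $\tilde Z_n$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theo:all} and of sufficiency in Theorem~\ref{theo:main}]
Assume \eqref{eq:K}, and fix a unit vector $\bm w$. By Lemma~\ref{lem:adm}, $h_{\bm w}$ is admissible. It also satisfies \eqref{eq:lind}. If $K\ge2m+2$, this follows from Proposition~\ref{prop:tail}(a). If $d^m=o(n^2)$, it follows from $\sup|h_{\bm w}|\lesssim d^{m/2}=o(n)$. Proposition~\ref{prop:U}, \eqref{eq:rank} and the Cram\'er--Wold device now give the convergence in Theorem~\ref{theo:main}(b). If $d^{m-2}=o(n)$, then $\rho_n(k)\to0$ for all $k\le m$, and Proposition~\ref{prop:dec} gives the convergence in Theorem~\ref{theo:main}(a).

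For $m=2$ we have $\rho_n(2)\to0$, so Theorem~\ref{theo:all} is already proved. For $m\ge3$, $H_6$ holds. Then $\|f_0\|=1$, and $L_n(f_0)\weak\Nc(0,1)$ by Proposition~\ref{prop:tail}(a) and Lindeberg's theorem. From \eqref{eq:cf} and \eqref{eq:rank},
\[
(\tilde Z_n(2),\dots,\tilde Z_n(m),\Lambda_n)\weak\Nc(0,1)^{\otimes m}.
\]
By Proposition~\ref{prop:dec}, and since the weights are non-negative, the ratio in Theorem~\ref{theo:all} is, up to $o_\Prob(1)$, the inner product of this vector with a deterministic unit vector. Along every subsequence on which these unit vectors converge, the limit is $\Nc(0,1)$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{theo:main}]
Suppose that \eqref{eq:K} fails. Then either $K\le2m+1$ and $\limsup d^m/n^2>0$, or $K\le2m-1$ and $d^m=o(n^2)$. In these two cases, parts (a) and (b) of Proposition~\ref{prop:counter}, respectively, provide laws satisfying $H_K$ under which $\tilde Z_n(m)$ does not converge to $\Nc(0,1)$. This proves Theorem~\ref{theo:main}(b).

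Under $H$, Theorem~\ref{theo:all} shows that $Z_n(m)\weak\Nc(0,1)$ forces $\rho_n(m)\to0$, that is, $d^{m-2}=o(n)$. If this condition holds but \eqref{eq:K} fails, the same two examples work for $Z_n(m)$. In the first, $Z_n(m)-\tilde Z_n(m)=o_\Prob(1)$ by Proposition~\ref{prop:dec}. The second is covered by the last sentence of Proposition~\ref{prop:counter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:grow}]
In all three cases, \eqref{eq:rank} reduces the claim to one about $V_n(h_{\bm w})$ or $V_n(h_m)$, and the kernel is admissible by Lemma~\ref{lem:adm}. In case (a), Proposition~\ref{prop:tail}(a) with $x=\eps n$ gives \eqref{eq:lind}. In case (b), passing to subsequences and using (a), we may assume $m\to\infty$. Then \eqref{eq:lind} follows from Proposition~\ref{prop:tail}(b).

In case (c), the law of $\log|h_m|/\log n$ under $Q_{h_m}$ converges to that of $c\cos^2\Theta$, which has no atom at $1$. Hence the law of $|h_m|/n$ converges on $[0,\infty]$ to the measure with mass
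\[
\sigma^2=\Prob(c\cos^2\Theta<1)=\tfrac2\pi\arcsin(c^{-1/2})
\]
at $0$ and mass $1-\sigma^2$ at $\infty$. The integral in \eqref{eq:cf} thus tends to $-\sigma^2t^2/2$.
\end{proof}

\section{Finite-sample results}\label{sec:fs}

By Theorem~\ref{theo:all}, the uncorrected test that rejects when $Z_n(k)>1.645$ has null rejection probability
\begin{equation}\label{eq:size}
1-\Phi\big(1.645/\sqrt{1+\rho_n(k)}\big)+o(1),
\end{equation}
where $\Phi$ is the standard normal distribution function. Table~\ref{tab:size} compares this formula with the frequencies reported under $H$ in Table~1 of \cite{BucPak24}, for $n=128$ and the scaling $\delta_n$. Those frequencies rest on $500$ replications, so their standard errors lie between about $1$ and $2.2$ percentage points. We have not run new simulations. The formula accounts for the observed loss of level, though it is somewhat too high for $k=4$ and moderate $d$.

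\begin{table}[ht]
\centering
\begin{tabular}{llrrrrrr}
\toprule
 & $d$ & 8 & 16 & 32 & 64 & 128 & 256\\
\midrule
$k=3$ & formula \eqref{eq:size} & 5.4 & 5.9 & 6.8 & 8.6 & 11.8 & 16.5\\
 & reported & 4.8 & 4.2 & 7.8 & 6.0 & 10.8 & 15.0\\
\midrule
$k=4$ & formula \eqref{eq:size} & 9.3 & 21.5 & 34.5 & 42.2 & 46.1 & 48.1\\
 & reported & 10.4 & 22.0 & 30.0 & 36.6 & 43.2 & 46.8\\
\bottomrule
\end{tabular}
\medskip
\caption{Null rejection probabilities in \% of the uncorrected test, at nominal level $5\%$ and for $n=128$.}\label{tab:size}
\end{table}

\section{Remaining proofs and auxiliary results}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:mom}}\label{sec:pmom}

For (a), pick $p$ in exactly one of $A$ and $B$. Every term of the expanded product has a single factor that depends on column $p$. This factor is centred and independent of the others.

For (b), consider one column and drop the index $p$. By \eqref{eq:I} and \eqref{eq:kappa}, $I_{i,j}=\kappa(R_i/n,R_j/n)+O(1/n)$ uniformly. Since $\kappa$ is Lipschitz and $\E(R_i/n-U_i)^2=O(1/n)$, we get $\E(\tilde I_{i,j}-J_{i,j})^2=O(1/n)$ for all $i,j$. Riemann sums give $\E\tilde I_{1,2}^2=1/90+O(1/n)$ and $\E\tilde I_{1,1}^2=1/180+O(1/n)$. By polarization, for any two arrays $F,G\in\{\tilde I,J\}$,
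\[
\varphi_2:=\E F_{1,2}G_{1,2}=\tfrac1{90}+O(n^{-1}),\qquad\E F_{1,1}G_{1,1}=\tfrac1{180}+O(n^{-1}).
\]
We claim that
\[
\varphi_3:=\E F_{1,2}G_{1,3}=O(n^{-1}),\qquad\varphi_4:=\E F_{1,2}G_{3,4}=O(n^{-2}),\qquad\E F_{1,1}G_{2,2}=O(n^{-1}).
\]
For $F=G=J$ all three vanish. Otherwise we may assume $F=\tilde I$, and replace it by $I$ because $G$ is centred. Multiply the identities \eqref{eq:sums} by $G_{1,3}$, $G_{3,4}$ or $G_{2,2}$, and take expectations. Exchangeability gives
\begin{align*}
0&=\E I_{1,1}G_{1,3}+\varphi_2+(n-2)\varphi_3,&
0&=2\E I_{3,3}G_{3,4}+(n-2)\E I_{1,1}G_{3,4},\\
0&=\E I_{1,1}G_{3,4}+2\varphi_3+(n-3)\varphi_4,&
0&=\E I_{2,2}G_{2,2}+(n-1)\E I_{1,1}G_{2,2}.
\end{align*}
All entries are bounded, so the claim follows.

By independence of the $k$ columns, the expected product of the off-diagonal sums built from $F$ and from $G$ equals
\[
\frac{2(n-1)}n\Big\{\varphi_2^k+2(n-2)\varphi_3^k+\binom{n-2}2\varphi_4^k\Big\}=\frac2{90^k}\{1+O(k/n)\},
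\]
uniformly in $2\le k\le n$. For fixed $k\ge2$, the expected product of the diagonal sums equals
\[
\frac1n\big\{(\E F_{1,1}G_{1,1})^k+(n-1)(\E F_{1,1}G_{2,2})^k\big\}=\frac{1+O(1/n)}{180^kn}.
\]
These formulas hold for every choice of $F$ and $G$. Expanding the squares proves (b). \qed

\subsection{Proof of Proposition~\ref{prop:dec}}

We use the expansion behind Proposition~4.1 of \cite{BucPak24}. Substitute $I^{(p)}_{i,i}=\tilde I^{(p)}_{i,i}+a_n$ and $I^{(p)}_{i,j}=\tilde I^{(p)}_{i,j}+b_n$ for $i\ne j$, and multiply out. A set of size $r$ lies in $\binom{d-r}{k-r}$ sets of size $k$. The terms with $r=0$ add up to $\nu_n(k)$. The terms with $r=1$ vanish identically by \eqref{eq:sums}, and this is what improves the exponent in \eqref{eq:BP}. We obtain the identity
\begin{equation}\label{eq:hoef}
T_n(k)-\nu_n(k)=\sum_{r=2}^k\binom{d-r}{k-r}\big\{a_n^{k-r}\tilde N_n(r)+b_n^{k-r}\tilde M_n(r)\big\}.
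\end{equation}
Under $H_{2r}$, Lemma~\ref{lem:mom} gives $\E\tilde N_n(r)^2\lesssim d^r/n$ and $\E\tilde M_n(r)^2\lesssim d^r$. Divide \eqref{eq:hoef} by $\delta_n(k)\asymp d^{k/2}$. The term containing $\tilde M_n(k)$ becomes $\tilde Z_n(k)$. Since $\binom{d-2}{k-2}\binom d2=\binom dk\binom k2$, we have
\[
\binom{d-2}{k-2}^2\frac{\tau_n^2}{36^{k-2}\,\delta_n^2(k)}=\rho_n(k).
\]
So the term containing $\tilde N_n(2)$ becomes $\{1+O(1/n)\}\sqrt{\rho_n(k)}\,\Lambda_n$. A term containing $\tilde N_n(r)$ with $r\ge3$ has second moment $\lesssim d^{k-r}/n\lesssim\rho_n(k)/d$. A term containing $\tilde M_n(r)$ with $r<k$ has second moment $\lesssim d^{k-r}n^{-2(k-r)}\lesssim\rho_n(k)/n$. \qed

\subsection{Proof of Proposition~\ref{prop:U}}

Constants in this proof depend only on $s$ and $t$. Let $\psi(x)=e^{\im x}-1-\im x$, so that $|\psi(x)|\le x^2/2$ and $|\psi(x)-\psi(x')|\le|x-x'|(|x|+|x'|)$. With $\xi=\sqrt2\,th/n$, the exponent in \eqref{eq:cf} equals $\frac{n^2}2\iint\psi(\xi)$, where integrals are with respect to $P$. Its real part is non-positive. Let $\Pi$ be the orthogonal projection of $L^2(P)$ onto the centred functions.

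\smallskip\noindent
\emph{Truncation.} Put $\gamma=\|g\|\sqrt n$. Then $1\le\gamma=o(n)$. Let $h''$ equal $h$ where both arguments lie in $\{g\le\gamma\}$, and $0$ elsewhere. Let $h'$ be the doubly centred kernel $\Pi h''\Pi$. Since $h=\Pi h\Pi$,
\[
\|h-h'\|^2\le\|h-h''\|^2\le2\int g1_{\{g>\gamma\}}\le2\|g\|^2/\gamma\to0.
\]
Also $\|h'\|\le1$, $\|h'\|_{\op}\le\|h\|_{\op}$ and $\int h'(\bm u,\bm v)^2P(\mathrm d\bm u)\le4\gamma$ for all $\bm v$. Replacing $h$ by $h'$ changes $V_n(h)$ by $o(1)$ in $L^2$, and changes $\frac{n^2}2\iint\psi(\xi)$ by $o(1)$. We may therefore assume $\|h\|\le1$ and $g\le4\gamma$, which gives $\|g\|\le2\sqrt\gamma$. Put $\eps_n=\|h\|_{\op}+\sqrt{\gamma/n}$, so that $\eps_n\to0$.

\smallskip\noindent
\emph{Basic bounds.} Define
\[
\beta(\bm v)=e^{\im sf(\bm v)/\sqrt n},\qquad\theta(\bm v)=\int e^{\im\xi(\bm u,\bm v)}P(\mathrm d\bm u),\qquad\zeta(\bm u,\bm v)=e^{\im\xi(\bm u,\bm v)}-\theta(\bm v),
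\]
and let $\bar\beta=\int\beta$ and $\bar\theta=\int\theta$. By degeneracy, $|\theta-1|\lesssim g/n^2$. Further, $\int|\zeta(\bm u,\bm v)|^2P(\mathrm d\bm u)\lesssim g(\bm v)/n^2$. As an operator, $\zeta=\Pi(\im\xi+\psi(\xi))$. The symmetric kernel $\psi(\xi)$ satisfies $\int|\psi(\xi(\bm u,\bm v))|P(\mathrm d\bm u)\lesssim\gamma/n^2$, so Schur's test bounds its operator norm by $O(\gamma/n^2)$. Altogether,
\begin{equation}\label{eq:bounds}
\|\beta-1\|\lesssim\frac1{\sqrt n},\qquad\|\theta-1\|\lesssim\frac{\sqrt\gamma}{n^2},\qquad\|\zeta\|\lesssim\frac1n,\qquad\|\zeta\|_{\op}\lesssim\frac{\eps_n}n.
\end{equation}

\smallskip\noindent
\emph{Adding one observation.} For $0\le j\le n$ let
\[
\phi_j=\E\Big[\prod_{i\le j}\beta(\bm U_i)\prod_{i<i'\le j}e^{\im\xi(\bm U_i,\bm U_{i'})}\Big],\qquad
\Gamma_j=\int\beta(\bm v)\prod_{i\le j}e^{\im\xi(\bm U_i,\bm v)}P(\mathrm d\bm v).
\]
Then $\phi_0=1$, and $\phi_n$ is the left-hand side of \eqref{eq:cf}. Conditioning on $\bm U_1,\dots,\bm U_j$ gives $|\phi_{j+1}-\bar\beta\bar\theta^j\phi_j|\le\E|\Gamma_j-\bar\beta\bar\theta^j|$. We show that, uniformly in $j<n$,
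\begin{equation}\label{eq:step}
\E|\Gamma_j-\bar\beta\bar\theta^j|^2\lesssim\eps_n^2/n^2.
\end{equation}
Expanding the product gives $\Gamma_j=\sum_{S\subset\{1,\dots,j\}}\Gamma_{j,S}$, where
\[
\Gamma_{j,S}=\int\beta(\bm v)\theta(\bm v)^{j-|S|}\prod_{i\in S}\zeta(\bm U_i,\bm v)P(\mathrm d\bm v).
\]
These terms are orthogonal, because $\zeta$ is centred in its first argument.

Consider $S=\emptyset$. For $|z|\le1$ we have $|z^j-1|\le j|z-1|$ and $|z^j-1-j(z-1)|\le j^2|z-1|^2$. Hence, by \eqref{eq:bounds},
\[
|\Gamma_{j,\emptyset}-\bar\beta\bar\theta^j|\le\Big|\int(\beta-\bar\beta)(\theta^j-1)\Big|+\Big|\int\theta^j-\bar\theta^j\Big|\lesssim\frac{\sqrt\gamma}{n^{3/2}}+\frac\gamma{n^2}\lesssim\frac{\eps_n}n.
\]

Consider $|S|=1$. The operator $\zeta$ maps the constant $1$ to $\theta-\bar\theta$, and $\|\beta\theta^{j-1}-1\|\lesssim n^{-1/2}$. Thus
\[
(\E|\Gamma_{j,S}|^2)^{1/2}\le\|\theta-\bar\theta\|+\|\zeta\|_{\op}\|\beta\theta^{j-1}-1\|\lesssim\eps_nn^{-3/2}.
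\]
There are at most $n$ such sets, so they contribute $O(\eps_n^2/n^2)$ to \eqref{eq:step}.

Consider $|S|=r\ge2$, and let $G(\bm v,\bm v')=\int\zeta(\bm u,\bm v)\overline{\zeta(\bm u,\bm v')}P(\mathrm d\bm u)$. Then $\E|\Gamma_{j,S}|^2\le\iint|G|^r$. We have $\sup|G|\lesssim\gamma/n^2\lesssim1/n$ and $\|G\|\le\|\zeta\|_{\op}\|\zeta\|\lesssim\eps_n/n^2$. So these sets contribute at most
\[
\sum_{r\ge2}\frac{n^r}{r!}(\sup|G|)^{r-2}\|G\|^2\le n^2\|G\|^2e^{n\sup|G|}\lesssim\eps_n^2/n^2.
\]
This proves \eqref{eq:step}.

\smallskip\noindent
\emph{Conclusion.} Since $|\bar\beta|,|\bar\theta|\le1$, summing over $j$ gives $\phi_n=\bar\beta^n\bar\theta^{\binom n2}+O(\eps_n)$. Here $\bar\beta^n=\E e^{\im sL_n(f)}$ and $\bar\theta-1=\iint\psi(\xi)=O(n^{-2})$, which yields \eqref{eq:cf}.

Return to the original kernel. If \eqref{eq:lind} holds, the exponent in \eqref{eq:cf} tends to $-t^2/2$. Conversely, $\operatorname{Re}\chi_1(x)=-(1-\cos x)/x^2$ is at least $-1/2$, and it is bounded away from $-1/2$ on $\{|x|>\eps\}$. If \eqref{eq:lind} fails, then \eqref{eq:cf} gives $\limsup|\E e^{\im V_n(h)}|>e^{-1/2}$, which excludes the limit $\Nc(0,1)$. \qed

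\subsection{Proof of Lemma~\ref{lem:adm}}

Under $H_{2m}$, the functions $\prod_{p\in A}\sqrt2\cos(\pi j_pu_p)$, with $2\le|A|\le m$ and $(j_p)\in\N^A$, are centred and orthonormal in $L^2(P)$. By \eqref{eq:kappa} they diagonalize $h_{\bm w}$, with eigenvalues
\[
w_k\binom dk^{-1/2}\prod_{p\in A}\frac{\sqrt{90}}{\pi^2j_p^2},\qquad k=|A|.
\]
So $h_{\bm w}$ is degenerate and $\|h_{\bm w}\|=1$. Since $\sqrt{90}<\pi^2$, and $\binom dk\ge d$ for $2\le k<d$, we have $\|h_{\bm w}\|_{\op}\le\max\{d^{-1/2},(\sqrt{90}/\pi^2)^d\}\to0$. Furthermore,
\[
g(\bm u)=\sum_{k=2}^mw_k^2\binom dk^{-1}\sum_{|A|=k}\prod_{p\in A}q(u_p),\qquad q(u)=90\sum_{j\ge1}\frac{2\cos^2(\pi ju)}{\pi^4j^4}.
\]
Here $0\le q\le2$ and $\int_0^1q=1$. Hence $g\le2^m$ and $\|g\|^2\le2^m\int g\diff P=2^m$, which proves the first claim.

For $h_m$ under $H$, fix $A$ of size $m$ and let $B$ be a uniformly random set of size $m$. Since $\int_0^1q^2\le2$,
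\[
\|g\|^2\le\E2^{|A\cap B|}=\sum_{S\subset A}\Prob(S\subset B)\le(1+m/d)^m\le e^{m^2/d}=n^{o(1)}. \qed
\]

\subsection{Proof of Proposition~\ref{prop:tail}}

Let $y_1,\dots,y_d$ be identically distributed, with mean $0$, variance $1$ and $|y_p|\le\sqrt{10}$. Put
\[
\bar e_k=\binom dk^{-1/2}e_k(y_1,\dots,y_d),\qquad h=\sum_{k=2}^mw_k\bar e_k,\qquad Y=\frac1{\sqrt d}\sum_{p=1}^dy_p,\qquad D=\frac1d\sum_{p=1}^d(y_p^2-1).
\]
The choice $y_p=\sqrt{90}\,\kappa(U_{1p},U_{2p})$ gives $h=h_{\bm w}(\bm U_1,\bm U_2)$. The choice $y_p=\sqrt{180}\,J^{(p)}_{1,1}$ gives $\bar e_2=f_0(\bm U_1)$. In both cases the $y_p$ are $K$-wise independent under $H_K$. In this subsection, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Prob)$, and $Q$ has density $h^2$ with respect to $\Prob$.

\begin{lemma}\label{lem:mult}
Let the $y_p$ be independent, and let $\phi$ be bounded with $\E\phi(y_1)=0$. If $F\in L^2$ is a sum of functions of at most $\ell$ of the $y_p$ each, then
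\[
\Big\|F\sum_{p=1}^d\phi(y_p)\Big\|\le2\sqrt{d(\ell+1)}\,\sup|\phi|\,\|F\|.
\]
\end{lemma}

\begin{proof}
Let $G=F\sum_p\phi(y_p)$, and let $E_p$ integrate out $y_p$. By the Hoeffding decomposition, $\sum_p\|F-E_pF\|^2\le\ell\|F\|^2$ and $\sum_p\|G-E_pG\|^2\le(\ell+1)\|G\|^2$. Since $\langle E_pG,\phi(y_p)E_pF\rangle=0$,
\[
\|G\|^2=\sum_p\langle G-E_pG,\phi(y_p)F\rangle+\sum_p\langle E_pG,\phi(y_p)(F-E_pF)\rangle.
\]
By Cauchy--Schwarz, each sum is at most $\sqrt{d(\ell+1)}\sup|\phi|\,\|F\|\,\|G\|$.
\end{proof}

We also use Cauchy's estimate with radius $\sqrt{k/d}$:
\begin{equation}\label{eq:cauchy}
|\bar e_k|\le\binom dk^{-1/2}\Big(\frac dk\Big)^{k/2}\max_{|z|=\sqrt{k/d}}\ \prod_{p=1}^d|1+zy_p|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tail}(a)]
Insert $\binom dk\ge(d/k)^k$ and $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$ into \eqref{eq:cauchy}. This gives $|\bar e_k|\le\exp(\sqrt k|Y|+5k)$, and hence $|h|\le\exp(\sqrt m|Y|+6m)$. For $x\ge e^{12m}$, the event $|h|>x$ therefore implies $|Y|>\log x/(2\sqrt m)$.

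Every monomial in $h^2Y^2$ involves at most $2m+2$ of the $y_p$. Under $(2m+2)$-wise independence, $\E h^2Y^2$ thus has the same value as under mutual independence, and so has $\E h^2=1$. Lemma~\ref{lem:mult} gives $\E_QY^2\le40(m+1)\le60m$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}(b)]
Now the $y_p$ are independent, $m\to\infty$ and $m=o(d)$. The $\bar e_k$ are orthonormal. They behave like Hermite polynomials in $Y$, and the arcsine law below is the analogue of the classical one for squared Hermite functions; see \cite{NicOrt25} for an account of the latter.

\smallskip\noindent
\emph{The law of $Y$ under $Q$.} Multiplying out gives
\[
Y\bar e_k=\mu_{k+1}\bar e_{k+1}+\mu_k\bar e_{k-1}+r_k,\qquad\mu_k=\sqrt{k(d-k+1)/d},
\]
where
\[
r_k=d^{-1/2}\binom dk^{-1/2}\sum_{|A|=k}\sum_{p\in A}(y_p^2-1)\prod_{q\in A\setminus\{p\}}y_q.
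\]
The inner sums for different sets $A$, of any sizes, are orthogonal, and $\|y_p^2-1\|\le3$. So the $r_k$ are orthogonal and $\|r_k\|\le3k/\sqrt d$. Define a linear map by $\mathcal A\bar e_k=\mu_{k+1}\bar e_{k+1}+\mu_k\bar e_{k-1}$. For $F$ in the span of $\bar e_0,\dots,\bar e_\ell$,
\[
\|\mathcal AF\|\le2\sqrt{\ell+1}\,\|F\|,\qquad\|YF-\mathcal AF\|\le3\ell d^{-1/2}\|F\|.
\]
For fixed $j$, write $Y^j-\mathcal A^j=\sum_{i<j}Y^{j-1-i}(Y-\mathcal A)\mathcal A^i$, and bound the powers of $Y$ by Lemma~\ref{lem:mult}. This yields
\begin{equation}\label{eq:jac}
\|Y^jh-\mathcal A^jh\|\lesssim m^{j/2}\sqrt{m/d}=o(m^{j/2}).
\end{equation}
Thus $\E_QY^{2j}\le(4m)^j\{1+o(1)\}$ for every $j$, and Markov's inequality gives
\begin{equation}\label{eq:edge}
Q\big(|Y|>(2+\eps)\sqrt m\big)\to0\qquad\text{for every }\eps>0.
\end{equation}
For $h=\bar e_m$, note that $\mu_k/\sqrt m\to1$ when $|k-m|\le j$. By \eqref{eq:jac}, $m^{-j/2}\E_QY^j=m^{-j/2}\langle\bar e_m,\mathcal A^j\bar e_m\rangle+o(1)$ converges to the number of $\pm1$ walks of length $j$ that return to their start. This number is $\E(2\cos\Theta)^j$. By the method of moments,
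\begin{equation}\label{eq:arcsine}
Y/\sqrt m\weak2\cos\Theta\qquad\text{under $Q$, if }h=\bar e_m.
\end{equation}

\smallskip\noindent
\emph{Upper bound for $|h|$.} Let $k\le m$ and $z=\sqrt{k/d}\,e^{\im\vartheta}$. Since $\sup|zy_p|\to0$, a Taylor expansion gives, uniformly in $k$ and $\vartheta$,
\begin{align*}
\sum_p\log|1+zy_p|&=\sqrt k\,Y\cos\vartheta-\frac k2(1+D)\cos2\vartheta+O(m^{3/2}d^{-1/2})\\
&\le\frac{Y^2}4+\frac k2+\frac m2|D|+o(m).
\end{align*}
Here we used $\cos2\vartheta=2\cos^2\vartheta-1$ and maximized over $\cos\vartheta$. By Stirling's formula, the logarithm of the prefactor in \eqref{eq:cauchy} is at most $-k/2+O(\log m+m^2/d)$. Lemma~\ref{lem:mult} with $\phi(y)=y^2-1$ shows that $\E_QD^2\lesssim m/d\to0$. Since $|h|\le\sqrt m\max_k|\bar e_k|$, we conclude that
\begin{equation}\label{eq:upper}
\frac{\log|h|}m\le\frac{Y^2}{4m}+o_Q(1).
\end{equation}
Together with \eqref{eq:edge}, this proves the first assertion.

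\smallskip\noindent
\emph{Lower bound for $|h|$.} Fix $x\ge0$ and $\eps>0$. Bernstein's inequality and $m=o(d)$ give $\Prob(|Y|\ge x\sqrt m)\le2\exp\{-x^2m/2+o(m)\}$. Hence
\[
Q\big(|Y|\ge x\sqrt m,\ \log|h|\le(x^2/4-\eps)m\big)\le e^{(x^2/2-2\eps)m}\,\Prob(|Y|\ge x\sqrt m)\to0.
\]
Apply this for $x$ in a fine finite grid of $[0,3]$, and use \eqref{eq:edge}. It follows that \eqref{eq:upper} is an equality. The second assertion now follows from \eqref{eq:arcsine}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

We start from the construction of \cite{Alo86}. Fix $t\in\N$, choose $\ell$ with $d<2^\ell\le2d$, and let $x_1,\dots,x_d$ be distinct non-zero elements of the field $\mathbb F_{2^\ell}$. Regard
\[
v_p=(1,x_p,x_p^3,\dots,x_p^{2t-1})
\]
as a vector in $\mathbb F_2^{1+t\ell}$, a space with at most $2(2d)^t$ elements. Write $v_S=\sum_{p\in S}v_p$.

Any $2t+1$ of the $v_p$ are linearly independent. Indeed, suppose that $v_S=0$ with $1\le|S|\le2t+1$. The first coordinate forces $|S|\le2t$. Repeated squaring gives $\sum_{p\in S}x_p^j=0$ for $j=1,\dots,2t$, which contradicts the invertibility of a Vandermonde matrix.

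Let $\omega$ be uniform on $\mathbb F_2^{1+t\ell}$, and let $W_1,\dots,W_d$ be uniform on $[0,1]$, all independent. Define
\[
\eta_p=(-1)^{\langle\omega,v_p\rangle},\qquad X_p=(1+\eta_pW_p)/2.
\]
Each $X_p$ is uniform on $[0,1]$. The $X_p$, $p\in S$, are independent whenever the $v_p$, $p\in S$, are linearly independent. In particular, $H_{2t+1}$ holds.

Let $\omega_i$ and $\eta_{ip}$ belong to the $i$th observation. We have $\E[1_{\{X_p\le z\}}-z\mid\omega]=-\eta_p\min(z,1-z)$ and $\int_0^1\min(z,1-z)^2\diff z=1/12$. By \eqref{eq:kappa} and conditional independence of the coordinates, for every set $A$,
\begin{equation}\label{eq:cond}
\E[\kappa_A(\bm U_1,\bm U_2)\mid\omega_1,\omega_2]=\lambda^{|A|}\prod_{p\in A}\eta_{1p}\eta_{2p},\qquad\lambda=\frac{\sqrt{90}}{12}<1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:counter}(a)]
Take $t=m$, so that $H_{2m+1}$ holds. The event $E=\{\omega_1=\omega_2\}$ has probability at least $(2d)^{-m}/2$. Writing $h_m=h_m(\bm U_1,\bm U_2)$, we get from \eqref{eq:cond} and $|\kappa|\le1/3$ that
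\[
\E[h_m\mid E]=\lambda^m\binom dm^{1/2},\qquad|h_m|\le10^{m/2}\binom dm^{1/2}.
\]
With $z_n=\frac12\lambda^m\binom dm^{1/2}\asymp d^{m/2}$, it follows that $\Prob(h_m>z_n\mid E)\ge\frac12\lambda^m10^{-m/2}$. Therefore
\[
Q_{h_m}(h_m>z_n)\ge z_n^2\,\Prob(E)\,\Prob(h_m>z_n\mid E)
\]
is bounded away from zero. Since $\limsup z_n/n>0$, condition \eqref{eq:lind} fails. The kernel $h_m$ is admissible by Lemma~\ref{lem:adm}, so Proposition~\ref{prop:U} and \eqref{eq:rank} prove the claim.
\end{proof}

\begin{remark}
The failure in (a) does not rely on the law changing with $n$. Build one infinite sequence from independent blocks of sizes $1,2,4,\dots$, each constructed as above with $t=m$. This sequence is $(2m+1)$-wise independent, and its first $d$ coordinates contain a full block of size $b>d/4$. Let $E$ be the event that two observations share the value of $\omega$ in that block. Then $\Prob(E)\ge(2d)^{-m}/2$ and $\E[h_m\mid E]=\lambda^m\binom bm\binom dm^{-1/2}\asymp d^{m/2}$, and the same proof applies.
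\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:counter}(b)]
Take $t=m-1$, so that $H_{2m-1}$ holds. For sets of size $m$, write $A\sim B$ if $v_A=v_B$. A linear relation among the $v_p$ involves at least $2m$ of them. This has two consequences. First, distinct equivalent sets are disjoint, so every class has at most $d$ members. Second, if $A\not\sim B$, then the $v_p$, $p\in A\cup B$, are linearly independent. The columns in $A\cup B$ are then independent, and
\begin{equation}\label{eq:orth}
\int\kappa_A(\bm u,\bm z)\kappa_B(\bm z,\bm v)P(\mathrm d\bm z)=0\qquad\text{for all }\bm u,\bm v.
\end{equation}

Let $N$ be the number of ordered pairs $(A,B)$ with $A\sim B$, including those with $A=B$. There are at most $2(2d)^{m-1}$ classes, so Cauchy--Schwarz and the bound on their sizes give
\[
\binom dm^2\Big/\{2(2d)^{m-1}\}\le N\le d\binom dm.
\]
Thus $N\asymp d^{m+1}$. If $A\sim B$ and $A\ne B$, then $\prod_{p\in A\cup B}\eta_{ip}=1$, and \eqref{eq:cond} gives $\iint\kappa_A\kappa_B=\lambda^{2m}$. Also $\|\kappa_A\|=1$. With \eqref{eq:orth}, it follows that
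\[
s_n^2:=\|h_m\|^2\asymp N\Big/\binom dm\asymp d.
\]

We check that $h=h_m/s_n$ is admissible. It is degenerate because $H_m$ holds. By \eqref{eq:orth} and $|\kappa_A|\le10^{m/2}$, its function $g$ is at most $10^mN/\{\binom dms_n^2\}=O(1)$. Summing the $\kappa_A$ within each class gives self-adjoint operators of norm at most $d$, and their pairwise products vanish by \eqref{eq:orth}. Hence
\[
\|h\|_{\op}\le d\binom dm^{-1/2}s_n^{-1}\to0.
\]
Finally, $\sup|h|\lesssim d^{(m-1)/2}=o(n)$, so \eqref{eq:lind} holds. Proposition~\ref{prop:U} gives $V_n(h_m)/s_n\weak\Nc(0,1)$.

It remains to restore the ranks. Use Lemma~\ref{lem:mom}(a) for pairs $A\not\sim B$, and Lemma~\ref{lem:mom}(b) with Cauchy--Schwarz for pairs $A\sim B$. This gives
\[
\E\Big\{\sum_{|A|=m}(\tilde M_{n,A}-M^*_{n,A})\Big\}^2\lesssim\frac Nn,\qquad\E\tilde N_n(m)^2\lesssim\frac Nn.
\]
Since $\delta_n^2(m)s_n^2\asymp N$, we obtain $\tilde Z_n(m)/s_n\weak\Nc(0,1)$ and $\tilde N_n(m)/\{\delta_n(m)s_n\}=o_\Prob(1)$. For $k<m$, $H_{2k}$ holds, so $\tilde Z_n(k)=O_\Prob(1)$ by Lemma~\ref{lem:mom}.

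If $d^{m-2}=O(n)$, then $\rho_n(k)=O(1)$ for all $k\le m$. Proposition~\ref{prop:dec} gives $Z_n(k)=O_\Prob(1)$ for $k<m$. In \eqref{eq:hoef} with $k=m$, the bounds for the terms with $r<m$ need only $H_{2m-2}$, and they show that these terms are $O_\Prob(\delta_n(m))$. Hence $\{Z_n(m)-\tilde Z_n(m)\}/s_n=o_\Prob(1)$, which completes the proof.
\end{proof}

\end{document}
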